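# Determining the Dark Matter Halo of a Schwarzschild-like Black Hole from One Image with Unknown Emission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Tang and Xu found that a Dehnen-type dark matter (DM) halo enlarges the rings in the image of a black hole (BH) of fixed mass lit by a prescribed accretion flow. They suggested that images could therefore distinguish between halos. This paper settles the question for exact face-on images when the mass, the halo profile and the emission profile are all unknown. The only datum is the total intensity of an optically thin disk, in which all image orders are added together. First, for an analytic metric and a piecewise smooth emission profile, both subject to mild conditions, we prove that this one function determines both unknowns. In particular, it fixes the BH mass and both parameters of the Dehnen-(1,4,5/2) metric. Next, we assume analyticity only near the photon sphere. For a disk extending to infinity, an arbitrarily thin annulus around the critical curve then determines the emission and the optical geometry everywhere outside the inner edge of the disk. A counterexample shows that this region cannot be enlarged in general. Finally, we show that every static spherical accretion image is exactly the image of a Schwarzschild BH with another emissivity.

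## 1 Introduction

The Event Horizon Telescope has made the light paths near a BH a subject of observation [1]. An optically thin disk produces a direct image, a lensing ring and infinitely many photon rings, which accumulate at a critical curve [2]. The approximate self-similarity of these rings is governed by the instability of the circular photon orbit [3,4].

BHs in galactic centers are surrounded by DM, which changes these paths. Al-Badawi, Shaymatov and Sekhmani [5] proposed a Schwarzschild-like metric associated with the Dehnen-(1,4,5/2) profile. Luo, Tang and Xu [6] computed its images for three thin-disk and two spherical accretion models. For the parameter values they sampled, the characteristic radii and the intensity peaks move outward as the halo density $\rho_s$ or radius $r_s$ grows. They concluded that the image distinguishes this BH from a Schwarzschild BH, and left the comparison of different DM profiles for future work. Gong et al. [7] extended the computation to include quintessence.

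These comparisons hold the mass and the emission law fixed. However, a heavier BH also has larger rings, and a different emission law also moves the peaks. The separation of geometry from emission has been studied numerically. Lara, Völkel and Barausse [8] reconstruct both, given sufficient priors on the accretion model. Kocherlakota and Rezzolla [9] and Urso et al. [10] work within parametrized families of metrics and emission models. Ratios of ring radii have been proposed as tests [4], although the rings can overlap [11]. A metric can also be recovered by Abel inversion if the deflection angle is given as a function of the impact parameter [12], but a disk image does not directly supply that function. We know of no uniqueness theorem for the total intensity when the metric and the emission are both unknown functions.

The purpose of this paper is to prove such theorems. The idea is that, as the impact parameter approaches its critical value, the points where a ray crosses the disk pass through every phase infinitely often. The total intensity therefore records all angular harmonics of the emission along the ray. At a complex impact parameter, the generating function of these harmonics has one nearest singularity, which fixes their common phase. Analytic continuation to small impact parameters then removes the overlap of the rings. No ring has to be identified separately, and the disk need not have a sharp edge.

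Section 2 recalls the metrics, and Section 3 treats photon motion. Section 4 proves the main results, Theorems 1 and 2, and applies them to DM halos. Section 5 treats spherical accretion, and Section 6 concludes. We set $G=c=1$ and use the signature $(-,+,+,+)$. If the distance $D$ to the BH is unknown, all lengths are understood in units of $D$.

## 2 A brief recall of black holes in dark matter halos

Outside the horizon $r_h$ we consider

$$ds^2=-f(r)\,dt^2+\frac{dr^2}{h(r)}+r^2d\Omega^2,\qquad h=1-\frac{2m(r)}{r},\tag{2.1}$$

with $f(\infty)=1$ and $h(\infty)=\kappa>0$. The energy density is $\rho=m'/(4\pi r^2)$. Two choices of radial pressure are common for halos:

- $p_r=-\rho$, which gives $f=h/\kappa$;
- $p_r=0$, the Einstein cluster [13], which gives $f'/f=2m/[r(r-2m)]$.

The metric of [5,6] belongs to the first class, with

$$h=1-\frac{2M}{r}-\lambda\sqrt{1+\frac{r_s}{r}},\qquad \lambda=32\pi\rho_sr_s^2,\qquad \kappa=1-\lambda .\tag{2.2}$$

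Since $\kappa<1$, it has a solid-angle deficit. Our normalization of $t$ makes impact parameters $\sqrt\kappa$ times those of [6]. Metrics of this kind are generally not sourced by the profile after which they are named [14], so we treat $\rho_s$ and $r_s$ as parameters of the metric.

## 3 Photon spheres of black holes in dark matter halos

### 3.1 Photon trajectories and the effective potential

For a ray with impact parameter $b$, put

$$E=\frac1{b^2},\qquad y=\int_r^\infty\sqrt{\frac fh}\,\frac{dr}{r^2},\qquad V(y)=\frac f{r^2}.\tag{3.1}$$

Infinity is at $y=0$ and the horizon is at $y=y_h$. We trace the ray backward from the observer and denote its position after sweeping an angle $\phi$ by $Y(\phi,E)$. The geodesic equations give

$$\Big(\frac{dY}{d\phi}\Big)^2=E-V(Y),\qquad Y(0,E)=0.\tag{3.2}$$

Thus $V$ describes the optical geometry.

We call a function *piecewise smooth* on $(0,y_h]$ if it has finitely many breakpoints and is $C^\infty$ up to each of them, and up to $y_h$, from either side. No smoothness is required at $y=0$. We assume throughout that there is a single, nondegenerate photon sphere $y_c$:

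**(V)** $V$ is continuous on $[0,y_h]$ and piecewise smooth, with $V(0)=V(y_h)=0$. It satisfies $V'>0$ on $(0,y_c)$ and $V'<0$ on $(y_c,y_h)$. It is analytic near $y_c$, with $V''(y_c)<0$.

Set $E_c=V(y_c)$. The incoming ray reaches $y$ at the angle

$$T(y,E)=\int_0^y\frac{dy'}{\sqrt{E-V(y')}}.\tag{3.3}$$

Since $\partial_ET<0$, we have $\partial_EY>0$ on the incoming leg. Rays with $E>E_c$ are captured. Rays with $E<E_c$ return to infinity after a total angle $\Theta(E)$. If $\hat y(v)$ is the inverse of $V$ on $[0,y_c]$, then

$$\Theta(E)=2\int_0^E\frac{\hat y'(v)\,dv}{\sqrt{E-v}},\qquad \int_0^v\frac{\Theta(E)\,dE}{\sqrt{v-E}}=2\pi\hat y(v).\tag{3.4}$$

The second formula is Abel's inversion of the first.

For (2.2) with $\lambda<1$, we have $y=u/\sqrt\kappa$ and $V=y^2h$, where $u=1/r$. With $s=\sqrt{1+r_su}$,

$$\frac1u\frac{d(u^2h)}{du}=2-6Mu-\lambda\,\frac{5s^2-1}{2s}.\tag{3.5}$$

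The right side equals $2\kappa$ at $u=0$, has a negative derivative, and tends to $-\infty$. Hence (V) holds, and $V$ is analytic on $(0,y_h)$.

### 3.2 Motion near the photon sphere

We use the normal form of a hyperbolic equilibrium, which is due to Moser [15]. Here it has a short derivation. Put

$$\varepsilon=E_c-E,\qquad \sigma=-\ln|\varepsilon| .$$

Write $V=E_c-x^2$, with $x(y)$ analytic and positive for $y<y_c$. Let $J(x)=-dy/dx>0$ and $p=dY/d\phi$. The variables $\xi_0=x+p$ and $\eta_0=x-p$ obey

$$\xi_0\eta_0=\varepsilon,\qquad \frac{d\xi_0}{d\phi}=-\frac{\xi_0}J,\qquad \frac{d\eta_0}{d\phi}=\frac{\eta_0}J .$$

The operator $\mathcal D=\xi_0\partial_{\xi_0}-\eta_0\partial_{\eta_0}$ multiplies $\xi_0^j\eta_0^k$ by $j-k$. We can therefore split the Taylor series of $J$ as

$$J\big(\tfrac12(\xi_0+\eta_0)\big)=\alpha(\xi_0\eta_0)+\mathcal DS,$$

with $\alpha$ and $S$ real analytic and $\alpha_0:=\alpha(0)=\sqrt{2/|V''(y_c)|}$. Since $d/d\phi=-\mathcal D/J$, the analytic coordinates $\xi=\xi_0e^{S/\alpha}$ and $\eta=\eta_0e^{-S/\alpha}$ satisfy

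$$\xi\eta=\varepsilon,\qquad \frac{d\xi}{d\phi}=-\frac\xi{\alpha(\varepsilon)},\qquad \frac{d\eta}{d\phi}=\frac\eta{\alpha(\varepsilon)}.\tag{3.6}$$

Fix $y_1<y_c<y_2$ close to $y_c$. A nearly critical ray enters $(y_1,y_2)$ at the angle $T_1=T(y_1,E)$. It leaves at an angle $T_2$, through $y_1$ if $\varepsilon>0$ and through $y_2$ if $\varepsilon<0$.

In either case, the values of $(\xi,\eta)$ at entry and exit extend analytically to $\varepsilon=0$, where $\xi(T_1)\ne0$ and $\eta(T_2)\neq0$. By (3.6),

$$T_2-T_1=\alpha(\varepsilon)\,\sigma+\alpha(\varepsilon)\ln|\xi(T_1)\eta(T_2)|.\tag{3.7}$$

For $\varepsilon>0$ we have $\Theta=T_1+T_2$, so

$$\Theta=\alpha(\varepsilon)\,\sigma+\beta(\varepsilon),\tag{3.8}$$

with $\beta$ analytic at $0$. The leading terms of (3.8) are Bozza's strong deflection limit [16].

## 4 The images of black holes with thin accretion disks

### 4.1 Emission profiles and the observed intensity

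As in [2,6], each crossing of the disk adds $w=g^4I_{em}$ to the observed intensity, where $g$ is the redshift factor. For a static disk, $w=f^2I_{em}$. We regard $w$ as an unknown function of $y$, so the rotation law and the overall calibration need not be known.

**(W)** $w$ is real, bounded and piecewise smooth. On some interval $(y_c-\delta,y_c)$ it agrees with a function that is analytic near $y_c$.

Equalities between profiles or intensities are understood almost everywhere. Let $y_0$ and $y_*$ be the infimum and supremum of the essential support of $w$. These are the outer and inner edges of the disk. We call the disk

- *visible* if $y_0<y_c$, so that it emits somewhere outside the photon sphere;
- *extended* if $y_0=0$;
- *regular* if $w$ is analytic in a full neighborhood of $y_c$, possibly identically zero there.

The three models of [6] end at the innermost stable circular orbit (ISCO), the photon sphere and the horizon, respectively. All three satisfy (W) and are extended. The first and third are regular.

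The observed intensity is

$$I(E,\theta)=\sum_{m\in\mathbb Z}w\big(Y(\theta+m\pi,E)\big),\tag{4.1}$$

where terms outside the angular range of the ray are zero. A face-on observer has $\theta=\pi/2$.

Our datum is the function $E\mapsto I(E,\theta)$ for **one known value** $\theta\in(0,\pi)$. This also covers a circularly orbiting disk at a known inclination $i<\pi/2$. Along the projected disk axis, $g$ depends only on $r$ and $\theta=\pi/2\pm i$.

We introduce the harmonics

$$c_n(E)=\int_0^\pi I(E,\theta)\,e^{-2in\theta}d\theta=\int_{\rm ray}w\big(Y(\phi,E)\big)\,e^{-2in\phi}d\phi .\tag{4.2}$$

They involve all values of $\theta$, so they are not directly observed. We will show that one value of $\theta$ can nevertheless determine them for $n\neq0$.

### 4.2 The intensity near the critical curve

Let $\Delta(x)=\sum_m\delta(x+m\pi)$. If the disk is visible, choose $y_1>y_0$. Below, the label $+$ refers to $\varepsilon>0$. The label $-$ refers to $\varepsilon<0$ and is used only for regular disks.

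**Lemma 1.** *Assume (V) and (W). For small $|\varepsilon|$,*

$$I(E,\theta)=N(\theta,\varepsilon)+\sigma N_1(\varepsilon)+F_\pm\big(\theta-\alpha(\varepsilon)\sigma,\varepsilon\big).\tag{4.3}$$

*Here $N_1$ is analytic, and for fixed $\theta$ the function $N$ is smooth up to $\varepsilon=0$ from each side. The last term has the form*

$$F_\pm(\vartheta,\varepsilon)=\int G_\pm(\omega,\varepsilon)\,\Delta\big(\vartheta-\Gamma_\pm(\omega,\varepsilon)\big)\,d\omega .\tag{4.4}$$

*The parameter $\omega$ runs over two bounded intervals. The functions $G_\pm,\Gamma_\pm$ are holomorphic in a disc about $\varepsilon=0$, bounded uniformly in $\omega$, and real for real $\varepsilon$.*

*Let $B_n^\pm=\int_0^\pi F_\pm e^{-2in\vartheta}d\vartheta$. For $n\ne0$,*

$$c_n=A_n+e^{-2in\alpha\sigma}B_n^\pm,\qquad B^+_{-n}=e^{2in\beta}A_n,\tag{4.5}$$

*with the same $A_n$ on both sides of $\varepsilon=0$. The functions $A_n,B_n^\pm$ are holomorphic in a disc independent of $n$. In this disc,*

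$$A_n=\int_0^{y_1}\frac{w(y)\,e^{-2inT(y,E)}}{\sqrt{E-V(y)}}\,dy+e^{-2inT_1}q_n(\varepsilon),\qquad \sup_{n,\varepsilon}|q_n|<\infty .\tag{4.6}$$

**Proof.** We divide the crossings into those before $T_1$, those in $[T_1,T_2)$, and the rest.

On the middle part of the ray, $w$ is given by a convergent series $W=\sum W_{jk}\xi^j\eta^k$. Let $W_0(\varepsilon)=\sum W_{jj}\varepsilon^j$ and

$$H=\sum_{j\ne k}\frac{W_{jk}\,\xi^j\eta^k}{e^{(k-j)\pi/\alpha(\xi\eta)}-1}.$$

The denominators are bounded away from zero for small complex $\xi,\eta$, so $H$ is analytic. Along the flow (3.6),

$$H(\phi+\pi)-H(\phi)=W(\phi)-W_0 .$$

For $l=1,2$, define $s_l\in[0,\pi)$ by $s_l\equiv\theta-T_l \pmod\pi$, and put

$$Q_l(s,\varepsilon)=\frac{W_0s}{\pi}+H\big(\xi(T_l)e^{-s/\alpha},\,\eta(T_l)e^{s/\alpha}\big).$$

If $y_1,y_2$ are close enough to $y_c$, each $Q_l$ is holomorphic in $\varepsilon$ and bounded uniformly for $s\in[0,\pi]$. The middle crossings occur at $T_1+s_1,\dots,T_2+s_2-\pi$. Their sum telescopes to

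$$\frac{W_0\,(T_2-T_1)}{\pi}+Q_2(s_2,\varepsilon)-Q_1(s_1,\varepsilon).\tag{4.7}$$

Define $N$ as the sum over crossings before $T_1$, minus $Q_1(s_1,\varepsilon)$. There are finitely many such crossings. Because $\partial_EY>0$, each passes through $y_1$ or through a breakpoint transversally as $E$ varies. Hence $N$ is smooth up to $\varepsilon=0$ from each side. Its Fourier coefficients in $\theta$ are (4.6), with $q_n=-\int_0^\pi Q_1e^{-2ins}ds$.

By (3.7), the first term of (4.7) is $\sigma N_1$, with $N_1=W_0\alpha/\pi$, plus an analytic function of $\varepsilon$. Absorb this function into $Q_2$. Then

$$Q_2(s_2,\varepsilon)=\int_0^\pi Q_2(s,\varepsilon)\,\Delta(\theta-T_2-s)\,ds .$$

The crossings after $T_2$ contribute

$$\int \frac{w(y)}{\sqrt{E-V(y)}}\,\Delta\big(\theta-\phi(y,E)\big)\,dy,$$

where $\phi(y,E)$ is the angle at which this last leg reaches $y$. The range is $(0,y_1)$ for $\varepsilon>0$ and $(y_2,y_h)$ for $\varepsilon<0$. On these ranges $V$ stays a fixed distance below $E_c$. By (3.7), both $T_2+s$ and $\phi(y,E)$ equal $\alpha\sigma$ plus a uniformly bounded holomorphic function of $\varepsilon$. This proves (4.3), (4.4) and the first identity in (4.5). It also shows that $B_n^\pm=\int G_\pm e^{-2in\Gamma_\pm}d\omega$ is holomorphic in a fixed disc.

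For $\varepsilon>0$, the symmetry $Y(\Theta-\phi,E)=Y(\phi,E)$ gives $c_{-n}=e^{2in\Theta}c_n$. Substituting (3.8) and the first identity in (4.5), we find that

$$e^{2in\alpha\sigma}\big(B_{-n}^+-e^{2in\beta}A_n\big)$$

extends analytically to $\varepsilon=0$. The factor $e^{2in\alpha\sigma}$ has modulus one and no limit as $\varepsilon\downarrow0$, so it is not meromorphic there. The bracket must therefore vanish. ∎

### 4.3 The information carried by the photon rings

We first show that the coefficients $B_n^+$ locate the outer edge of the disk, however smooth that edge is.

**Lemma 2.** *Let the disk be visible, and let $\varepsilon$ be small and complex, with $\operatorname{Im}E>0$. The series $\sum_{n\ge1}B^+_{-n}(\varepsilon)z^n$ has a finite, positive radius of convergence. It has exactly one singular point on its circle of convergence, namely*

$$z=e^{2i[T(y_0,E)-\beta(\varepsilon)]}.\tag{4.8}$$

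*Consequently, the set $\{n\ge1:B^+_{-n}\not\equiv0\}$ is nonempty and has greatest common divisor $1$.*

**Proof.** By (4.5), it suffices to study $\mathcal A(z)=\sum_{n\ge1}A_nz^n$. Put $\zeta(y)=e^{2iT(y,E)}$. Since $\operatorname{Im}(E-V)^{-1/2}<0$, the modulus $|\zeta(y)|$ increases strictly with $y$. The arc $\mathcal C=\zeta([y_0,y_1])$ is thus a spiral that meets each circle about the origin at most once. By (4.6),

$$\mathcal A(z)=z\int_{\mathcal C}\frac{d\nu(\zeta)}{\zeta-z}+\big(\text{a function holomorphic in }|z|<|\zeta(y_1)|\big),\tag{4.9}$$

where $\nu$ is the image of the measure $w\,(E-V)^{-1/2}dy$ under $\zeta$. Hence $\mathcal A$ is holomorphic in $|z|<|\zeta(y_0)|$. It continues across every boundary point except possibly $\zeta(y_0)$.

Suppose it also continued across $\zeta(y_0)$. It would then be holomorphic in a disc $|z|<R$ with $|\zeta(y_0)|<R<|\zeta(y_1)|$. This disc remains connected when $\mathcal C$ is removed, so (4.9) holds throughout the slit disc. The arc has zero area, so (4.9) also holds in the disc in the sense of distributions. Applying $\partial/\partial\bar z$ gives $z\nu=0$ there. Thus $w$ vanishes just above $y_0$, contrary to the definition of $y_0$.

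Finally, if all nonzero coefficients had indices divisible by some $d\geq2$, the singular set would be invariant under rotation by $2\pi/d$. This is impossible for a single nonzero point. ∎

Next we show that the coefficients can be read from the intensity at a single $\theta$. The intensity can have infinitely many jumps, so we expand it as a distribution.

**Lemma 3.** *Fix $\theta$ and the sign of $\varepsilon$. As $\sigma\to\infty$, the function (4.3) has an expansion*

$$I\sim\sum_{k\ge0}\ \sum_{j=0}^{k+1}e^{-k\sigma}\sigma^jp_{kj}(\sigma),\tag{4.10}$$

*where the $p_{kj}$ are distributions of period $\pi/\alpha_0$. The expansion is unique, even among expansions with other periods. Up to terms in which $p_{kj}$ is constant, the following identities hold as formal power series in $|\varepsilon|=e^{-\sigma}$:*

$$\sum_k|\varepsilon|^kp_{k0}=\frac1\pi\sum_{n\ne0}B_n^\pm(\varepsilon)\,e^{2in(\theta-\alpha_0\sigma)},\tag{4.11}$$

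$$\sum_k|\varepsilon|^kp_{k1}=-\frac{2i}\pi\big(\alpha(\varepsilon)-\alpha_0\big)\sum_{n\ne0}n\,B_n^\pm(\varepsilon)\,e^{2in(\theta-\alpha_0\sigma)}.\tag{4.12}$$

*The meaning of (4.10) is as follows. For $K\ge1$ and $\psi\in C_c^\infty(\mathbb R)$, subtract the terms with $k<K$ and pair the remainder with $\psi(\sigma-\sigma_1)$. The result is $O(\sigma_1^Ke^{-K\sigma_1})$ as $\sigma_1\to\infty$.*

**Proof.** The terms $N+\sigma N_1$ have ordinary Taylor expansions and contribute constant $p_{kj}$.

In (4.4), the argument of $\Delta$ is $X-d$, where

$$X=\theta-\alpha_0\sigma-\Gamma(\omega,0),\qquad d=(\alpha(\varepsilon)-\alpha_0)\sigma+\Gamma(\omega,\varepsilon)-\Gamma(\omega,0).$$

The function $d$ and each of its $\sigma$-derivatives are $O(\sigma e^{-\sigma})$, uniformly in $\omega$. Taylor's formula gives

$$\Delta(X-d)=\sum_{l<K}\frac{(-d)^l}{l!}\Delta^{(l)}(X)+\frac{(-d)^K}{(K-1)!}\int_0^1(1-a)^{K-1}\Delta^{(K)}(X-ad)\,da .$$

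For large $\sigma$, the map $\sigma\mapsto X-ad$ has derivative at most $-\alpha_0/2$ and bounded derivatives of every positive order, uniformly in $a$ and $\omega$. After this change of variable, the pairing of the last term with $G\,\psi(\sigma-\sigma_1)$ is bounded by a constant times $\|Gd^K\psi(\cdot-\sigma_1)\|_{C^K}$. This norm is $O(\sigma_1^Ke^{-K\sigma_1})$.

Expanding $G$ and $d$ in powers of $\varepsilon$ in the other terms, and integrating over $\omega$, proves (4.10). Explicit powers of $\sigma$ arise only from $(\alpha-\alpha_0)\sigma$. So the terms of degree $0$ and $1$ in $\sigma$ are the Taylor series of $F_\pm$ and of $-(\alpha-\alpha_0)\partial_\vartheta F_\pm$ at $\vartheta=\theta-\alpha_0\sigma$. These are (4.11) and (4.12).

For uniqueness, suppose that two expansions of the same function differ. Choose the smallest $k$, and then the largest $j$, for which the difference $p$ of their coefficients is nonzero. Pair both expansions with $e^{k(\sigma-\sigma_1)}\psi(\sigma-\sigma_1)$ and divide by $\sigma_1^je^{-k\sigma_1}$. This shows that $\langle p,\psi(\cdot-\sigma_1)\rangle\to0$.

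This pairing is a difference of two continuous periodic functions of $\sigma_1$, so it is almost periodic. An almost periodic function that tends to zero vanishes identically. Hence $p=0$, a contradiction. ∎

From now on, the indices $1$ and $2$ on $V,w,I,Y,\Theta$ and $T(y,E)$ label two configurations that satisfy (V) and (W) and are observed at the same $\theta$. Define

$$\tau(E)=\Theta(E)-T(y_0,E),$$

the angle at which a scattered ray passes the outer edge on its way out.

**Proposition 1.** *Suppose that both disks are visible and that $I_1=I_2$ on an open interval containing both values of $E_c$. Then the two configurations have the same $E_c$, the same $\alpha(\varepsilon)$, and the same $B_n^+$ for $n\ne0$. For $E$ just below $E_c$, the difference $\tau_1-\tau_2$ is a constant in $\pi\mathbb Z$. If both disks are regular, they also have the same $B_n^-$ for $n\neq0$.*

**Proof.** Suppose that $E_c^{(1)}>E_c^{(2)}$. Near $E_c^{(1)}$, all rays of the second configuration are captured. They have boundedly many crossings, each with $\partial_EY>0$. Hence $I_2$ is smooth up to $E_c^{(1)}$ from below. By Lemma 3, every $B_n^+$ with $n\ne0$ of the first configuration vanishes identically, which contradicts Lemma 2. By symmetry, the two values of $E_c$ agree.

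By Lemma 3, the two expansions (4.10) coincide. The nonzero frequencies in (4.11) are the numbers $-2n\alpha_0$ with $n\ne0$ and $B_n^+\not\equiv0$. By Lemma 2, they generate the group $2\alpha_0\mathbb Z$. So the two values of $\alpha_0$ agree.

Equation (4.11) now identifies the Taylor series of each $B_n^+$, and hence the function itself. For regular disks, the same holds for $B_n^-$. Choosing $n$ with $B_n^+\not\equiv0$ in (4.12) identifies $\alpha(\varepsilon)$.

Lastly, the singular points (4.8) agree on an open set of complex $E$. The two analytic functions $\beta-T(y_0,E)$ therefore differ by a constant in $\pi\mathbb Z$. Adding $\alpha\sigma$ gives the statement about $\tau$. ∎

### 4.4 Recovery of the metric and the emission profile

Our first theorem needs no analyticity away from the photon sphere. It uses the image only near the critical curve.

**Theorem 1.** *Let two configurations satisfy (V) and (W), with regular, extended disks. Suppose that the first disk either ends outside its photon sphere or has $w_1$ nonconstant near it. If $I_1=I_2$ on an open interval containing both values of $E_c$, then*

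$$w_1=w_2,\qquad V_1=V_2\ \text{ on }[0,y_*],$$

*where $y_*$ is the common inner edge.*

**Proof.** *Step 1: the harmonics agree.* Since $y_0=0$, we have $\tau=\Theta$. By Proposition 1, the two functions $\beta$ agree modulo $\pi$. The second identity in (4.5) then shows that the $A_n$ agree.

The first identity now shows that the $c_n$, $n\ne0$, agree for $E$ just above $E_c$. For $E>E_c$,

$$c_n(E)=\int_0^{y_h}\frac{w(y)\,e^{-2inT(y,E)}}{\sqrt{E-V(y)}}\,dy .$$

This is analytic in $E$, whatever the regularity of $V$ and $w$. So the harmonics with $n\ne0$ agree for all $E>E_c$.

*Step 2: the profiles agree.* Extend $V_i$ and $w_i$ by zero beyond their horizons. For large $E$, both rays reach the horizon before $\phi=\pi/2$. On $(0,\pi)$, the functions $\phi\mapsto w_i(Y_i(\phi,E))$ then have the same nonzero Fourier modes, and both vanish on $(\pi/2,\pi)$. Therefore

$$w_1\big(Y_1(\phi,E)\big)=w_2\big(Y_2(\phi,E)\big)\tag{4.13}$$

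at every common point of continuity.

By (3.2), $Y_i(y/\sqrt E,E)\to y$ as $E\to\infty$. Taking this limit in (4.13) gives $w_1=w_2=:w$.

*Step 3: the potentials agree.* Let $Z$ consist of $y_*$ and of all points where $w$ is smooth with $w'\ne0$. We claim that

$$T_1(y,E)=T_2(y,E)\qquad\text{for }y\in Z\text{ and all large }E.\tag{4.14}$$

For $y=y_*$, each side is the right endpoint of the support of the function in (4.13). At any other $y\in Z$, the function $w$ is locally injective, and $Y_2(T_1(y,E),E)\to y$ as $E\to\infty$. So (4.13) forces $Y_2(T_1(y,E),E)=y$ for large $E$. This proves the claim.

Expanding (4.14) in powers of $1/E$ gives

$$\int_0^yV_1^k\,dy'=\int_0^yV_2^k\,dy'\qquad(k=0,1,2,\dots).$$

By the Weierstrass approximation theorem, $V_1$ and $V_2$ have the same distribution of values on $[0,y]$.

If $y<y_c^{(1)}$, their common maximum on $[0,y]$ is below $E_c$, so both functions increase there. Continuous increasing functions with the same distribution on an interval are equal. Taking $y=y_*$ finishes the proof when $y_*<y_c^{(1)}$.

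Otherwise, $w$ is analytic and nonconstant near $y_c^{(1)}$, so points of $Z$ accumulate there from below. Hence $V_1=V_2$ on $[0,y_c^{(1)}]$, and the photon spheres coincide. Taking $y=y_*$ now shows that $V_1$ and $V_2$ have the same distribution on $[y_c,y_*]$. Both decrease there, so they agree. ∎

For analytic metrics, the extra assumptions on the disk can be dropped. The disk may have a finite outer radius or an edge on the photon sphere, and the metric is determined down to the horizon.

**Theorem 2.** *Let two configurations satisfy (V) and (W), with visible disks. Suppose that each $V_i$ is analytic on $(0,y_h^{(i)})$ and that $V_i/y^2\to\kappa_i\in(1/4,1]$ as $y\to0$. If $I_1=I_2$ on $(0,\infty)$, then $V_1=V_2$ and $w_1=w_2$ throughout the exterior of the BH.*

**Proof.** *Step 1: the potentials agree.* Let $v_i=V_i(y_0^{(i)})$, and order the configurations so that $v_1\ge v_2$. For $0<v<E<E_c$,

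$$\int_v^E\frac{\hat y'(v')\,dv'}{\sqrt{E-v'}}=\sqrt{E-v}\;R_v(E),\qquad R_v(E)=\int_0^1\frac{\hat y'\big(v+a(E-v)\big)}{\sqrt{1-a}}\,da .$$

The function $R_v$ is analytic on $(0,E_c)$, and $R_v(v)=2\hat y'(v)>0$. Splitting the first integral in (3.4) at a small $v$ shows that $\Theta$ is analytic on $(0,E_c)$. Moreover, $\tau_i=\Theta_i$ if $v_i=0$, while

$$\tau_i=\tfrac12\Theta_i+\sqrt{E-v_i}\;R^{(i)}_{v_i}(E)\qquad\text{if }v_i>0.\tag{4.15}$$

By Proposition 1 and analytic continuation, $\tau_1-\tau_2=l\pi$ on $(v_1,E_c)$ for some integer $l$. There are three cases.

- If $v_1>v_2$, then $\tau_2$ is analytic at $v_1$, whereas $\tau_1$ has a square-root singularity there. This is impossible.
- If $v_1=v_2>0$, the square-root parts of (4.15) must agree. The Taylor coefficients of $R_v$ at $v$ are nonzero universal multiples of those of $\hat y'$. Hence $\hat y_1'=\hat y_2'$ on $(0,E_c)$. Since $\hat y_i(0)=0$, we get $\hat y_1=\hat y_2$.
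- If $v_1=v_2=0$, then (3.4) gives $\hat y_1(v)-\hat y_2(v)=l\sqrt v$. As $v\to0$, we have $\hat y_i/\sqrt v\to\kappa_i^{-1/2}\in[1,2)$. So $l=0$ and again $\hat y_1=\hat y_2$.

Thus $V_1=V_2$ outside the photon sphere. By analyticity, they agree up to their first positive zero, which is the horizon.

*Step 2: the profiles agree.* The difference $w=w_1-w_2$ satisfies (W) and has zero image. If it were visible, Lemmas 2 and 3 would contradict each other. So $w=0$ on $(0,y_c)$.

Suppose that $w\neq0$, so that its inner edge satisfies $y_*>y_c$. As $E$ runs from $E_c$ to $\infty$, the angle $T(y_*,E)$ decreases from $\infty$ to $0$. Choose $E_*$ with $T(y_*,E_*)=\theta$.

For $E$ just below $E_*$, the first crossing lies just below $y_*$, and any later crossing lies beyond $y_*$. Hence $0=I(E,\theta)=w(Y(\theta,E))$. So $w$ vanishes just below $y_*$, a contradiction. ∎

### 4.5 Recovery of the dark matter halo

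The image depends on the metric only through $V$, because a conformal factor can be absorbed in $w$. The choice of radial pressure removes this freedom.

**Corollary.** *Within either class of Section 2, one thin-disk image determines $f$, $m$ and the density $\rho$. Under the hypotheses of Theorem 1, this holds at all radii outside the inner edge of the disk. Under those of Theorem 2, it holds at all radii outside the horizon.*

*In particular, for the metric (2.2) with $0<\lambda<3/4$, the image of any visible disk satisfying (W) determines $M$, $\rho_s$ and $r_s$. No Schwarzschild BH, of any mass and with any such disk, has the same image.*

**Proof.** If $p_r=-\rho$, then (3.1) gives

$$\kappa=\lim_{y\to0}\frac V{y^2},\qquad r=\frac1{\sqrt\kappa\,y},\qquad h=\frac V{y^2}.$$

If $p_r=0$, put $\mu=m/r$. The equation for $f'/f$ and (3.1) give

$$\frac{V'(y)}{2\sqrt V}=\frac{1-3\mu}{\sqrt{1-2\mu}},\qquad \frac{d\ln r}{dy}=-\sqrt{\frac{1-2\mu}{V}} .$$

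The right side of the first equation decreases strictly for $\mu<1/2$, so it determines $\mu(y)$. The second equation then determines $r(y)$, using $r\sqrt V\to1$ as $y\to0$. In both classes we obtain $f=r^2V$ and $m(r)$, and hence $\rho$.

For (2.2), Theorem 2 applies by Section 3.1, and

$$h=(1-\lambda)-\Big(2M+\frac{\lambda r_s}2\Big)\frac1r+\frac{\lambda r_s^2}{8r^2}+O(r^{-3}).$$

The three coefficients determine $\lambda$, $r_s$ and $M$, and hence $\rho_s$. A Schwarzschild BH has $h(\infty)=1$, so it cannot have the same $h$. ∎

This covers all three disk models of [6] and the whole parameter region allowed there by M87*. Indeed, $h\le\kappa-2M/r$, so the shadow radius used in [6] is at least $3\sqrt3M\kappa^{-3/2}$. Their bound of $6.25M$ then gives $\lambda<0.12$.

The restriction to $[0,y_*]$ in Theorem 1 is necessary.

**Proposition 2.** *Take a Schwarzschild BH and any disk satisfying (W) and supported in $r\ge6M$. There is an infinite-dimensional family of other potentials satisfying (V) that give exactly the same face-on image with the same $w$.*

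**Proof.** Let $V_1=y^2(1-2My)$. On the disk, $V_1\le1/(54M^2)$. Choose a compact interval

$$\mathcal J\subset\Big(\frac1{54M^2},\ \frac1{(6.2M)^2}\Big).$$

For Schwarzschild rays, $\Theta_1>\pi$ always, and $\Theta_1<3\pi/2$ when $b$ exceeds the outer radius $b\simeq6.17M$ of the lensing ring [2]. So $\pi<\Theta_1<3\pi/2$ on $\mathcal J$.

For a nonzero smooth function $\chi$ supported in $\mathcal J$, define

$$\Lambda(v)=\frac1{2\pi}\int_0^v\frac{\chi(E)\,dE}{\sqrt{v-E}},\qquad \Phi(y)=y+\Lambda\big(V_1(y)\big),\qquad V_2=V_1\circ\Phi^{-1}.$$

If $\chi$ is small in $C^1$, then $\Phi$ is a smooth diffeomorphism of $[0,y_h]$. It is analytic near $y_c$ and equals the identity for $r\ge6M$. Hence $V_2$ satisfies (V), and all incoming crossings of the disk are unchanged.

Since $\hat y_2=\hat y_1+\Lambda$, equation (3.4) gives $\Theta_2=\Theta_1+\chi$. For $E\notin\mathcal J$, the outgoing crossings are therefore unchanged as well. For $E\in\mathcal J$ and small $\chi$, the outgoing leg lies within $\pi/2<\phi<3\pi/2$ in both spacetimes, so it contains no crossing. The images agree for all $E$, and different $\chi$ give different potentials. ∎

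## 5 The images of black holes with static spherical accretion

We now turn to the static spherical model of [6], allowing an arbitrary emissivity $j(r)\ge0$. Its intensity is $I_{sph}=\int f^2j\,dl$. Along a ray, $dl=r^2d\phi/(b\sqrt f)$. Therefore

$$I_{sph}(E)=\sqrt E\int_{\rm ray}w_s\big(Y(\phi,E)\big)\,d\phi,\qquad w_s=f^{3/2}r^2j .\tag{5.1}$$

Apart from the factor $\sqrt E$, this is the harmonic $c_0$ of (4.2). The harmonics used in Section 4 are all absent, and the conclusion is the opposite.

**Proposition 3.** *Let $V$ satisfy (V). For every $j\ge0$ with $w_s$ integrable, there is an emissivity $\tilde j\ge0$ around the Schwarzschild BH of mass $\tilde M=(27E_c)^{-1/2}$ that gives the same intensity at every impact parameter.*

**Proof.** Both $V$ and $\tilde V=\tilde y^2(1-2\tilde M\tilde y)$ rise from $0$ to $E_c$ and then fall to $0$. Define the increasing map $y\mapsto\tilde y$ by requiring $\tilde V(\tilde y)=V(y)$ on corresponding sides of the maximum. Set

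$$\tilde w_s(\tilde y)\,d\tilde y=w_s(y)\,dy .$$

Through (5.1), this defines $\tilde j\geq0$.

The integral in (5.1) is $\int w_s(E-V)^{-1/2}dy$. For $E>E_c$ it is taken once over $(0,y_h)$. For $E<E_c$ it is taken twice over the part of $(0,y_c)$ where $V<E$. The change of variable preserves the integral in both cases. ∎

Thus the expansion and dimming found in [6] for static spherical accretion indicate a halo only if the mass or the emissivity is known independently.

## 6 Conclusion

We have studied whether one image identifies the halo around a BH when the mass and the emission are unknown. For a thin disk it does, although all image orders are added together. For analytic metrics, the image determines the whole exterior optical geometry and the emission profile (Theorem 2). With analyticity only near the photon sphere, it determines both outside the inner edge of the disk (Theorem 1), and in general no farther (Proposition 2). Given either standard choice of radial pressure, the density profile follows. This answers the question of [6] about distinguishing DM profiles, without restriction to a parametrized family. For static spherical accretion with unknown mass and emissivity, the answer is negative (Proposition 3).

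These are uniqueness results for exact data, and they assume a nonrotating BH with one photon sphere. The proofs use rings of arbitrarily high order and analytic continuation. They give no error estimate at finite resolution, and we do not claim that present instruments can carry out the reconstruction. Stability estimates and the extension to rotating BHs are left open.
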